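\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Jcal}{{\mathcal J}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pol}{{\rm Pol}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Compact state spaces of polynomial diffusions:\\ ellipsoids and parabolic simplices}
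\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polynomial diffusions have affine drift and a quadratic diffusion matrix. We study which compact sets can be their state spaces. For planar domains this was settled by Bakry, Orevkov, and Zani; our results hold in every dimension. We prove that a compact domain with $C^1$ boundary, or a compact connected $C^1$ hypersurface, carries an elliptic polynomial diffusion if and only if it is an ellipsoid. We then classify the convex state spaces with corners, assuming that the faces are nonsingular and that the diffusion is also elliptic along them. These sets are exactly the products of parabolic simplices, a family that includes balls and simplices. A polytope carries an elliptic polynomial diffusion if and only if it is a product of simplices. As a consequence, the classical weights on the ball are the only weights on smooth bounded domains of dimension at least two whose orthogonal polynomials are eigenfunctions of an elliptic diffusion operator.\\[2ex]
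\noindent\textbf{MSC2020 subject classifications:} 60J60, 33C50, 52A20, 14P10.
\end{abstract}

\section{Introduction}

A diffusion is called {\em polynomial} if its generator sends every polynomial to a polynomial of no higher degree. Its moments can then be computed by linear algebra, which explains the use of such processes in population genetics and finance. The theory has been developed by \citet{Wong}, \citet{Mazet}, \citet{CKT}, \citet{FL}, and \citet{BOZ}, among others. An affine diffusion confined to a compact set is deterministic, see \citet{KL}, but a polynomial diffusion need not be. Still, the compact state spaces in common use are few: cubes, simplices, balls, and spheres. \citet{LP} studied in detail the polynomial diffusions on the unit ball $\Bcal^d$ and the unit sphere $\Scal^{d-1}$. Here we ask which state spaces can occur at all.

The setting is as follows. Let $a(x)$ be a symmetric $d\times d$ matrix whose entries are polynomials of degree at most two on $\R^d$, and let $b:\R^d\to\R^d$ be affine. A compact set $E\subset\R^d$ {\em carries the polynomial diffusion} with coefficients $a$ and $b$ if $a$ is positive semidefinite on $E$ and
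\[
dX_t=b(X_t)\,dt+a(X_t)^{1/2}\,dW_t
\]
has an $E$-valued weak solution from every starting point in $E$. The generator is $\Gcal f=\frac12\tr(a\nabla^2f)+b^\top\nabla f$. Some nondegeneracy must be required, since every compact convex set is invariant under an affine ordinary differential equation. By a {\em body} we mean a nonempty compact set that is the closure of its interior. A diffusion on a body is {\em elliptic} if $a$ is positive definite on the interior. A diffusion on a hypersurface is {\em elliptic} if $a$ has rank $d-1$ at each of its points.

For bodies, our question is the bounded case of a problem posed by \citet{BOZ}: to find the domains on which some family of orthogonal polynomials diagonalizes an elliptic diffusion operator. The case $d=1$ goes back to \citet{Bochner}. \citet{BOZ} showed that the boundary lies in an algebraic hypersurface of degree at most $2d$. For $d=2$ they found all bounded solutions, namely ten domains and a one-parameter family, by applying Pl\"ucker-type formulas to the complexified boundary. They regarded higher dimensions as beyond the reach of that method. \citet{Orevkov2} extended the planar classification to weighted degrees. For $d\ge3$ the results we know of impose special algebraic conditions on the boundary: \citet{Souk1,Souk2} considers boundaries of maximal degree, and \citet{Orevkov3} treats $d=3$ when the boundary contains a piece of a tangent developable surface. To our knowledge, even the smooth convex solutions in $\R^3$ had not been determined.

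We obtain two classification theorems, valid in all dimensions. Theorem~\ref{T:smooth} says that ellipsoids are the only bodies with $C^1$ boundary, and the only compact connected $C^1$ hypersurfaces, that carry an elliptic polynomial diffusion. Thus the quadric sets of \citet{LP} exhaust these two classes. Theorem~\ref{T:convex} allows corners. It identifies the convex bodies with nonsingular faces that carry a diffusion which is elliptic in the interior and along the faces. Up to affine maps, they are the products of sets of the form
\[
\{(x,y)\colon x_0+\cdots+x_m=1,\ x_i\ge q_i(y)\text{ for all }i\},
\]
where the $q_i$ are nonnegative quadratic forms with sum $\|y\|^2$. For polytopes, ellipticity in the interior suffices. Bodies with singular faces, and nonconvex bodies with corners, are not classified here.

Section~\ref{S:tools} develops the tools. The main one, Lemma~\ref{L:two}, is an identity that links any two boundary points with parallel tangent planes. It turns the boundary conditions into differential equations for the support function. The classification theorems are stated in Section~\ref{S:main}. Section~\ref{S:cons} gives their consequences for orthogonal polynomials, and Section~\ref{S:proofs} contains their proofs.

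We write $\Pol_n$ for the real polynomials of degree at most $n$, and $\Hom_n$ for the homogeneous ones of degree $n$. Vectors are columns, and $\top$ never includes complex conjugation. A vector field $S$ acts on functions by $Sf=S^\top\nabla f$. The divergence of a symmetric matrix field is taken column by column. The interior of a body $E$ is denoted by $\Omega$.

\section{Faces, flows, and parallel tangent planes}\label{S:tools}

Suppose $E$ carries a polynomial diffusion, and a $C^2$ function $f$ has a local maximum over $E$ at $x$. The positive maximum principle gives $\Gcal f(x)\le0$. Applying it to $f+\lambda(f-f(x))^2$ with $\lambda$ large gives
\begin{equation}\label{eq:pmp}
a(x)\nabla f(x)=0 .
\end{equation}
For bodies this is all we use, so we isolate it.

\begin{definition}
A symmetric matrix field $a$ with entries in $\Pol_2$ is {\em admissible} for a body $E$ if it is positive definite on $\Omega$ and \eqref{eq:pmp} holds whenever $f\in C^2$ has a local maximum over $E$ at $x$.
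\end{definition}

The next lemma is the boundary equation of \citet{BOZ}. We include the proof in the form we need.

\begin{lemma}\label{L:faces}
Let $a$ be admissible for $E$. There are finitely many pairwise nonproportional irreducible real polynomials $F_j$, $j\in\Jcal$, with the following properties. They have no zeros in $\Omega$, their zero sets cover $\partial E$, and each zero set contains a smooth open piece of $\partial E$. The gradient of $\prod_jF_j$ is nonzero on a dense subset of $\partial E$. Finally,
\begin{equation}\label{eq:bdry}
a\nabla F_j=F_jS_j
\end{equation}
for some affine vector fields $S_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:pmp}, $a$ is singular at any point of $E$ that is nearest to some point outside $E$. Such points are dense in $\partial E$, so $\det a=0$ on $\partial E$. Let $P$ be the product of the distinct irreducible factors of $\det a$. The set $\Sigma=\{P=0,\nabla P=0\}$ has dimension at most $d-2$, so it does not disconnect any ball. Hence $\partial E\setminus\Sigma$ is dense in $\partial E$.

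Near a point of $\partial E\setminus\Sigma$, the set $\{P=0\}$ is a smooth hypersurface with $\Omega$ on one side and the complement of $E$ on the other. Exactly one factor of $P$ vanishes there. Let the $F_j$ be the factors that arise in this way. By \eqref{eq:pmp}, $a\nabla F_j$ vanishes on a $(d-1)$-dimensional piece of $\{F_j=0\}$. It is therefore divisible by $F_j$, and the quotient has degree at most one.
\end{proof}

We call the $F_j$ the {\em faces} of $E$. For nonempty $J\subseteq\Jcal$ put $S_J=\sum_{j\in J}S_j$, and let $-\Lambda_J$ be the linear part of $S_J$. We write $\Lambda_j$ for $\Lambda_{\{j\}}$. Part~\ref{L:flow:1} below extends a symmetry argument familiar for polyhedral state spaces; see \citet{SV} and \citet{FL}.

\begin{lemma}\label{L:flow}
Let $a$ be admissible for $E$.
\begin{enumerate}
\item\label{L:flow:1} For $i\ne j$ there are constants $c_{ij}=c_{ji}\ge0$ with $S_iF_j=-c_{ij}F_j$.
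\item\label{L:flow:2} The forward flow of $S_J$ preserves $\Omega$, and $\prod_{j\in J}|F_j|$ is nondecreasing along it there. The eigenvalues of $\Lambda_J$ are real and nonnegative. As $t\to\infty$ the flow converges to the affine projection $\pi_J$ onto $\{S_J=0\}$ along the range of $\Lambda_J$.
\item\label{L:flow:3} The eigenvalues of $\Lambda_\Jcal$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F_i\,S_iF_j=\nabla F_i^\top a\nabla F_j=F_j\,S_jF_i$. Thus $F_j$ divides $S_iF_j$. The quotient is constant for degree reasons, and it is symmetric in $i$ and $j$.

For $\theta\in[0,\infty)^\Jcal$ let $u=\sum_j\theta_j\log|F_j|$, so that $\sum_j\theta_jS_j=a\nabla u$ on $\Omega$. Along a trajectory of this field in $\Omega$, $u$ is nondecreasing. The faces are bounded on $E$, so those with $\theta_j>0$ stay away from zero. The others evolve exponentially. Hence the trajectory never reaches $\partial E$. Boundedness of $F_j$ along the flow of $S_i$ now gives $c_{ij}\ge0$.

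If all $\theta_j>0$, then $u$ tends to $-\infty$ at $\partial E$ and has a maximum at some $x^*\in\Omega$. The matrix $\sum_j\theta_j\Lambda_j=-a(x^*)\nabla^2u(x^*)$ is the product of a positive definite and a positive semidefinite matrix, so its eigenvalues are real and nonnegative. If it were singular, the affine field would vanish on a line through $x^*$. Then $u$ would be constant on a segment joining $x^*$ to $\partial E$, which is impossible. This proves~\ref{L:flow:3}. By continuity in $\theta$, every $\Lambda_J$ has real nonnegative eigenvalues. An affine flow with real eigenvalues that is bounded on an open set converges as stated.
\end{proof}

In particular, the flow of $S_\Jcal$ contracts $E$ within itself to a point. We now view the diffusion matrix as a function of position and direction, and write
\begin{equation}\label{eq:Q}
Q(x,\xi)=\xi^\top a(x)\xi=x^\top A(\xi)x+2v(\xi)^\top x+Q(0,\xi).
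\end{equation}
Here $A(\xi)$ is symmetric, and the entries of $A$ and $v$ lie in $\Hom_2$. Given a vector field $S$, call $(x,\xi)$ a {\em contact pair for $S$} if
\begin{equation}\label{eq:contact}
Q(x,\xi)=0\qquad\text{and}\qquad\nabla_xQ(x,\xi)=(\xi^\top S(x))\,\xi .
\end{equation}
This condition is unchanged when $\xi$ is multiplied by a nonzero scalar.

\begin{lemma}\label{L:two}
\begin{enumerate}
\item\label{L:two:1} If $f$ and $S$ are smooth, $a\nabla f=fS$ near $x$, and $f(x)=0$, then $(x,\nabla f(x))$ is a contact pair for $S$.
\item\label{L:two:2} If $(x,\xi)$ and $(x',\xi)$ are contact pairs for $S$ and $\xi^\top x\ne\xi^\top x'$, then
\[
\xi^\top S(x)+\xi^\top S(x')=0 .
\]
\item\label{L:two:3} If three contact pairs with the same $\xi$ have distinct values of $\xi^\top x$, then $\xi^\top S$ vanishes at all three points.
\end{enumerate}
For polynomial $f$ and $S$, these statements also hold at complex points.
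\end{lemma}

\begin{proof}
Differentiate $a\nabla f=fS$ with respect to $x_i$ and multiply by $\nabla f^\top$. At $x$ both $f$ and $a\nabla f$ vanish, which leaves $\nabla f^\top(\partial_ia)\nabla f=(\nabla f^\top S)\,\partial_if$. This is~\ref{L:two:1}. Since $Q$ is quadratic in $x$,
\[
Q(x,\xi)-Q(x',\xi)=\tfrac12\big(\nabla_xQ(x,\xi)+\nabla_xQ(x',\xi)\big)^\top(x-x').
\]
Inserting \eqref{eq:contact} gives~\ref{L:two:2}. Three numbers with zero pairwise sums vanish, which gives~\ref{L:two:3}.
\end{proof}

Let $K$ be a convex body with support function $h(\xi)=\max_{x\in K}\xi^\top x$. For almost every $\xi$ the maximizer is unique and equals $\nabla h(\xi)$. Set
\[
r(\xi)=\frac{h(\xi)-h(-\xi)}2,\qquad k(\xi)=\frac{h(\xi)+h(-\xi)}2,\qquad w=k^2 .
\]
Then $k>0$ away from the origin, and $K$ is an ellipsoid exactly when $r\in\Hom_1$ and $w\in\Hom_2$. For an affine field $S(x)=s-\Lambda x$, let
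\[
Df(\xi)=\xi^\top\Lambda\nabla f(\xi)
\]
denote differentiation along the flow $\xi\mapsto e^{t\Lambda^\top}\xi$.

\begin{lemma}\label{L:support}
Suppose that $(\nabla h(\xi),\xi)$ is a contact pair for $S(x)=s-\Lambda x$ for almost every $\xi$. Then, almost everywhere,
\begin{equation}\label{eq:system}
Dr=s^\top\xi,\qquad A\nabla r=-v,\qquad A\nabla k=-\tfrac12(Dk)\,\xi,\qquad Dw=4Q(\nabla r,\xi).
\end{equation}
If $e^{t\Lambda}\to0$ as $t\to-\infty$, or as $t\to+\infty$, then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
The maximizer and minimizer of $\xi^\top x$ are $x_\pm=\nabla r\pm\nabla k$, and $\xi^\top(x_+-x_-)=2k>0$. Lemma~\ref{L:two}\ref{L:two:2} gives $\xi^\top S(\nabla r)=0$, which is the first identity. Hence \eqref{eq:contact} reads $2(Ax_\pm+v)=\mp(Dk)\xi$. Adding and subtracting gives the next two identities. Finally,
\[
0=Q(x_+,\xi)=Q(\nabla r,\xi)+\nabla k^\top A\nabla k=Q(\nabla r,\xi)-\tfrac12k\,Dk ,
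\]
which is the fourth.

Suppose $e^{t\Lambda}\to0$ as $t\to-\infty$; the other case is analogous. A locally Lipschitz function with $Df=0$ almost everywhere is invariant under the flow, and so equals $f(0)$. Move the origin of $x$ to the zero of $S$. Then $Dr=0$, so $r=0$ and $Dw=4Q(0,\xi)$. It follows that
\[
w(\xi)=4\int_{-\infty}^0Q(0,e^{t\Lambda^\top}\xi)\,dt,
\]
since $D$ annihilates the difference of the two sides. Thus $w\in\Hom_2$.
\end{proof}

\section{Smooth state spaces, convex state spaces, and polytopes}\label{S:main}

Our first main result concerns smooth sets. Neither convexity nor reversibility is assumed. The proof is given in Sections~\ref{S:solid} and~\ref{S:hyper}.

\begin{theorem}\label{T:smooth}
Let $d\ge2$, and let $E\subset\R^d$ be a body with $C^1$ boundary, or a compact connected $C^1$ hypersurface without boundary. The following conditions are equivalent:
\begin{enumerate}
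\item $E$ carries an elliptic polynomial diffusion.
\item $E$ is affinely equivalent to $\Bcal^d$ in the first case, and to $\Scal^{d-1}$ in the second.
\end{enumerate}
\end{theorem}

Once corners are allowed, there are continuous families of state spaces.

\begin{definition}
Let $0\le m\le d$, and let $q_0,\ldots,q_m$ be nonnegative quadratic forms on $\R^{d-m}$ with $\sum_iq_i(y)=\|y\|^2$. The $d$-dimensional convex set
\begin{equation}\label{eq:parsimplex}
\big\{(x,y)\in\R^{m+1}\times\R^{d-m}\colon x_0+\cdots+x_m=1,\ x_i\ge q_i(y)\text{ for all }i\big\}
\end{equation}
is called a {\em parabolic simplex}.
\end{definition}

For $m=0$ this is the ball, and for $m=d$ the simplex. For $m=1$ and $d=2$ it is a convex region between coaxial parabolas, as in \citet{BOZ}.

We say that a body $E$ has {\em nonsingular faces} if $\partial E$ is covered by the zero sets of finitely many polynomials $p$, each of which satisfies $\nabla p\ne0$ on $\partial E\cap\{p=0\}$. Their degrees are arbitrary, and their zero sets need not meet transversally. An elliptic diffusion on $E$ is {\em fully elliptic} if $a$ has rank $d-1$ at every point near which $\partial E$ is a smooth hypersurface. By \eqref{eq:pmp}, this is the largest rank possible.

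\begin{example}\label{E:model}
Like many models of \citet{BOZ}, a parabolic simplex is an image of a sphere. Write the points of $\Scal^d$ as $(t,y)\in\R^{m+1}\times\R^{d-m}$, and set $x_i=t_i^2+q_i(y)$. The map $(t,y)\mapsto(x,y)$ takes $\Scal^d$ onto \eqref{eq:parsimplex}. Let $\Gamma(f,g)$ be the inner product of the spherical gradients of $f$ and $g$. Then
\begin{align*}
\Gamma(y_l,y_n)&=\delta_{ln}-y_ly_n,\qquad \Gamma(x_i,y_l)=\partial_lq_i(y)-2x_iy_l,\\
\Gamma(x_i,x_j)&=4\delta_{ij}(x_i-q_i(y))+\nabla q_i(y)^\top\nabla q_j(y)-4x_ix_j .
\end{align*}
The spherical Laplacian sends $y_l$ to $-d\,y_l$, and $x_i$ to a constant minus $2(d+1)x_i$. The image of spherical Brownian motion is therefore a polynomial diffusion. Its diffusion matrix has rank $d$ minus the number of vanishing $t_i$. The gradients of the active constraints in \eqref{eq:parsimplex} are linearly independent, so the smooth boundary points are those where exactly one $t_i$ vanishes. Hence the diffusion is fully elliptic. Independent processes of this kind give fully elliptic diffusions on products.
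\end{example}

Our second main result shows that this example gives all the convex state spaces in question. It is proved in Sections~\ref{S:quadric}--\ref{S:end}.

\begin{theorem}\label{T:convex}
Let $E\subset\R^d$ be a convex body with nonsingular faces. The following conditions are equivalent:
\begin{enumerate}
\item\label{T:convex:1} $E$ carries a fully elliptic polynomial diffusion.
\item\label{T:convex:2} $E$ is affinely equivalent to a product of parabolic simplices.
\end{enumerate}
If $E$ is defined by finitely many inequalities $p\ge0$ with $p\in\Pol_2$ concave, then ``fully elliptic'' may be replaced by ``elliptic''. In particular, a polytope carries an elliptic polynomial diffusion if and only if it is affinely equivalent to a product of simplices.
\end{theorem}

For instance, there is no elliptic polynomial diffusion on a torus in $\R^3$, solid or not. There is none on the unit ball of $\ell^p$ in dimension $d\ge3$ unless $p\in\{2,\infty\}$, and none on the doubly stochastic matrices of order at least three.

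\begin{remark}
The geometric hypotheses cannot be dropped. In higher codimension, orbits of compact connected subgroups of $SO(d)$ carry polynomial diffusions that are elliptic along the orbit; compare \citet[Section~4]{LP}. Singular faces allow further convex sets, such as the correlation matrices of \citet{AA}. Example~\ref{E:model} also works for indefinite $q_i$, and then gives nonconvex bodies with nonsingular faces. We do not know whether full ellipticity can be replaced by ellipticity throughout Theorem~\ref{T:convex}.
\end{remark}

\section{Consequences of the classification}\label{S:cons}

Together with Theorems~2.1 and~2.3 of \citet{LP}, Theorem~\ref{T:smooth} describes all elliptic polynomial diffusions on smooth bodies and compact connected hypersurfaces. In the solid case, after an affine change of coordinates,
\begin{equation}\label{eq:ball}
E=\Bcal^d,\qquad a(x)=(1-\|x\|^2)\alpha+c(x),
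\end{equation}
where $\alpha$ is positive definite, and $c(x)$ is positive semidefinite with entries in $\Hom_2$ and $c(x)x\equiv0$. This form holds for every $a$ that is admissible for $\Bcal^d$.

We now turn to orthogonal polynomials. Let $E$ be a body with connected interior $\Omega$, and let $\rho$ be a smooth positive probability density on $\Omega$. Let $L=\tr(a\nabla^2)+b^\top\nabla$ be elliptic on $\Omega$ with smooth coefficients. In the terminology of \citet{BOZ}, $(\Omega,L,\rho)$ solves the {\em diffusion orthogonal polynomial problem} if every $\Pol_n$ has a basis of eigenfunctions of $L$ that is orthonormal in $L^2(\rho\,dx)$.

\begin{corollary}
Let $d\ge2$, and suppose $(\Omega,L,\rho)$ solves this problem.
\begin{enumerate}
\item If $\partial E$ is $C^1$, then in suitable affine coordinates \eqref{eq:ball} holds and $\rho(x)$ is proportional to $(1-\|x\|^2)^\gamma$ for some $\gamma>-1$.
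\item If $E$ is a polytope, it is affinely equivalent to a product of simplices.
\end{enumerate}
\end{corollary}

\begin{proof}
The operator preserves $\Pol_1$ and $\Pol_2$, so $b$ is affine and $a$ is quadratic. It is also symmetric on polynomials, which gives $\int_\Omega(a\nabla f+fb)\rho\,dx=0$ for polynomials $f$, and then for all $f\in C^1(\R^d)$. Thus $\rho$, extended by zero, satisfies $\dv(\rho a)=\rho b$ on $\R^d$ in the sense of distributions. Along the flow of each column of $a$ this is a homogeneous linear ordinary differential equation. These flows therefore preserve the support $E$ of $\rho$ in both time directions, and $a$ is admissible. The proofs in Section~\ref{S:proofs} use nothing else for bodies, so the statements about $E$ follow.

It remains to find $\rho$ on the ball. Put $F=1-\|x\|^2$. By \eqref{eq:ball}, the rational field $F\nabla\log\rho=Fa^{-1}(b-\dv a)$ is bounded on $\Omega$. Hence the one-form $\omega=F\,d\log\rho$ extends smoothly across some open piece of the sphere. From $F\,d\omega=dF\wedge\omega$ we get $\omega=\gamma\,dF+F\omega'$ near that piece, with a smooth function $\gamma$ and a smooth form $\omega'$. Since $\omega/F$ is closed, $d\gamma\wedge dF=0$ on the sphere. We may thus take $\gamma$ constant.

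Let $u=\log(\rho F^{-\gamma})$. The field $V=a\nabla u$ is affine. Since $du=\omega'$ is smooth across the piece, $x^\top V(x)$ vanishes on it and is a constant multiple of $F$. Evaluating at the origin gives $x^\top V(x)\equiv0$, so $V$ generates rotations. The function $u$ is nondecreasing along their orbits, which are recurrent. Hence $\nabla u^\top a\nabla u=Vu=0$, and $u$ is constant. Integrability forces $\gamma>-1$.
\end{proof}

\section{Proofs for Section~\ref{S:main}}\label{S:proofs}

The existence statements follow from Example~\ref{E:model} and from Brownian motion on the sphere. We prove the converse statements.

\subsection{Proof of Theorem~\ref{T:smooth} for bodies}\label{S:solid}

Let $a$ be admissible for a body $E$ with $C^1$ boundary. Put $F=\prod_jF_j$ and $S=S_\Jcal$, so that $a\nabla F=FS$. By Lemmas~\ref{L:faces} and~\ref{L:two}\ref{L:two:1}, a dense set of boundary points form contact pairs for $S$ with their normals. By continuity, all boundary points do. Lemmas~\ref{L:support} and~\ref{L:flow}\ref{L:flow:3} show that the convex hull $K$ of $E$ is an ellipsoid. Its extreme points belong to $E$, so $\partial K\subseteq E$. Every point of $K$ other than the zero of $S$ lies on a forward trajectory of $S$ starting in $\partial K$. The flow preserves $E$, and hence $E=K$. \qed

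\subsection{Proof of Theorem~\ref{T:smooth} for hypersurfaces}\label{S:hyper}

Here $a$ need not be positive semidefinite on either side of $E$, and Lemma~\ref{L:flow} is not available.

By \eqref{eq:pmp} and continuity, $a$ annihilates the normals of $E$. Its columns are thus polynomial vector fields that are tangent to $E$ and span the tangent spaces. Their flows preserve $E$, and compositions of $d-1$ of them give analytic local parameterizations. So $E$ is real analytic. Let $\nu$ be its outer unit normal, and let $K$ be its convex hull.

Let $f$ be a local analytic defining function of $E$. Both $f$ and $-f$ are maximal over $E$, so $a\nabla f=0$ and $\Gcal f=0$ on $E$. Write $a\nabla f=fU$ with $U$ analytic. Taking the divergence gives
\[
U^\top\nabla f=(\dv a)^\top\nabla f+\tr(a\nabla^2f)=(\dv a-2b)^\top\nabla f\qquad\text{on }E .
\]
By Lemma~\ref{L:two}\ref{L:two:1}, every $(x,\nu(x))$ is a contact pair for the affine field $S=\dv a-2b$. Write $S(x)=s-\Lambda x$, and define $\kappa=\nu^\top S$ on $E$. We will use the following fact:
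\begin{equation}\label{eq:Apos}
\text{if $\kappa(x)=0$ and $d\nu(x)$ is invertible, then $A(\nu(x))$ is positive definite on $\nu(x)^\perp$.}
\end{equation}
Indeed, with $\xi=\nu(x)$, the function $Q(\cdot,\xi)$ and its gradient vanish at $x$. For $x'\in E$ this gives
\[
(x'-x)^\top A(\xi)(x'-x)=Q(x',\xi)=(\nu(x')-\xi)^\top a(x')(\nu(x')-\xi).
\]
Letting $x'\to x$ in a tangent direction $\eta$ yields $\eta^\top A(\xi)\eta=(d\nu\,\eta)^\top a(x)(d\nu\,\eta)>0$.

It suffices to show that $K$ is an ellipsoid. Then $\partial K\subseteq E$, and equality follows from connectedness.

\medskip\noindent{\bf Case 1: $\kappa\equiv0$.}
Lemma~\ref{L:support} applies with $S$ replaced by zero, and gives $A\nabla k=0$ and $A\nabla r=-v$. By Sard's theorem and \eqref{eq:Apos}, for almost every $\xi$ the matrix $A(\xi)$ is positive semidefinite with kernel $\R\nabla k(\xi)$.

Let $f$ be locally Lipschitz and positively homogeneous of degree $n\in\{1,2\}$. Suppose $A\nabla f$ agrees almost everywhere with a polynomial field, and let $\Lcal f$ be the divergence of that field. Since $A\nabla k=0$, integration by parts gives
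\begin{equation}\label{eq:ibp}
\int_{\R^d}\Lcal f\,e^{-k}\,d\xi=0,\qquad \int_{\R^d}f\,\Lcal f\,e^{-k}\,d\xi=-\int_{\R^d}\nabla f^\top A\nabla f\,e^{-k}\,d\xi .
\end{equation}
If $\Lcal f=0$, then $\nabla f$ is almost everywhere parallel to $\nabla k$. By Euler's identity $\nabla(f/k^n)=0$, so $f$ is a constant multiple of $k^n$.

The operator $\Lcal$ maps $\Hom_2$ into itself. By the first identity in \eqref{eq:ibp}, its range does not contain $\|\xi\|^2$. It therefore has a nontrivial kernel, and so $w=k^2\in\Hom_2$. On $\Hom_1$ it is injective, because $k$ is even, and hence bijective. As $\Lcal r=-\dv v\in\Hom_1$, there is $\ell\in\Hom_1$ with $\Lcal(r-\ell)=0$. The odd function $r-\ell$ is then a multiple of $k$, so $r=\ell$. Thus $K$ is an ellipsoid.

\medskip\noindent{\bf Case 2: $\kappa\not\equiv0$.} We proceed in four steps.

\smallskip\noindent{\em Step 1: $r$ and $w$ are rational.}
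By analyticity, $\kappa\ne0$ on a dense subset of $E$. If $\kappa(x)\ne0$, then Lemma~\ref{L:two}\ref{L:two:3} shows that $x$ maximizes or minimizes $x'\mapsto\nu(x)^\top x'$ over $E$. Hence $E\subseteq\partial K$, and $E=\partial K$ by invariance of domain. A compact analytic hypersurface contains no segment. So $h$ is $C^1$ away from the origin, $\nabla h:\Scal^{d-1}\to E$ is the inverse of $\nu$, and \eqref{eq:system} holds for all $\xi\ne0$. For $\|\xi\|=1$ we have $Dk(\xi)=-\kappa(\nabla h(\xi))$. Thus $Dk\ne0$ on a dense open set.

Let $A^+$ be the Moore--Penrose inverse of $A$. It is a rational function of $\xi$ on the dense open set where $A$ has maximal rank. Where $Dk\ne0$, the identities \eqref{eq:system} give
\[
\xi^\top A^+v=-r,\qquad \xi^\top A^+\xi=-\frac{2k}{Dk},\qquad v^\top A^+v-Q(0,\xi)=-\frac{k\,Dk}2 .
\]
The product of the last two expressions is $w$. Hence $r$ and $w$ agree with rational functions on a dense open set.

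\smallskip\noindent{\em Step 2: $E$ has positive curvature.}
Write $r=N/M$ with polynomials $N$ and $M$. By continuity, $Mr=N$ everywhere. Fix $\xi_0\ne0$ and $\eta$, and choose $\xi_n\to\xi_0$ with $M(\xi_n)\ne0$. Normalize the pair of polynomials $t\mapsto(N,M)(\xi_n+t\eta)$ and pass to a convergent subsequence. The limit is a nonzero pair with $M_\infty(t)\,r(\xi_0+t\eta)=N_\infty(t)$. So $t\mapsto r(\xi_0+t\eta)$ is rational and continuous, hence analytic. The same holds for $w$. Therefore $t\mapsto h(\xi_0+t\eta)$ is analytic near zero.

With $x_0=\nabla h(\xi_0)$, it follows that
\[
h(\xi_0+\eta)\le h(\xi_0)+x_0^\top\eta+\gamma\|\eta\|^2
\]
for some $\gamma>0$ and all small $\eta$ on the coordinate axes. By convexity this holds for all small $\eta$ after increasing $\gamma$. For $x\in K$ near $x_0$, take $\eta=(x-x_0)/(2\gamma)$ and use $(\xi_0+\eta)^\top x\le h(\xi_0+\eta)$. The result is $\xi_0^\top(x-x_0)\le-\|x-x_0\|^2/(4\gamma)$. Hence $d\nu$ is invertible everywhere, and $h$ is analytic on $\R^d\setminus\{0\}$.

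A quotient of coprime polynomials can be analytic at a real point only if its denominator is nonzero there. Otherwise numerator and denominator would vanish on a common piece of a complex hypersurface. So the reduced denominators of $r$ and $w$, which are homogeneous, have no zeros in $\R^d\setminus\{0\}$.

\smallskip\noindent{\em Step 3: Poles.}
If $r$ and $w$ are polynomials, we are done. Otherwise, let $f=r$ if $r$ is not a polynomial, and $f=w$ if it is. In both cases $Df$ is a polynomial by \eqref{eq:system}. Write $f=gP^{-n}$, where $n\ge1$, $P$ is an irreducible factor of the denominator, and $g$ is a quotient of polynomials coprime to $P$. The leading pole of $Df$ must cancel, so $P$ divides $DP$. Thus $DP=\lambda P$ for a constant $\lambda$, that is,
\[
P(e^{t\Lambda^\top}\xi)=e^{\lambda t}P(\xi).
\]
By Step~2 we may assume that $P>0$ away from the origin. If $\lambda\ne0$, then $e^{t\Lambda}\to0$ as $\lambda t\to-\infty$, and Lemma~\ref{L:support} shows that $K$ is an ellipsoid.

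\smallskip\noindent{\em Step 4: $\lambda=0$ is impossible.}
Suppose $DP=0$. Then the group $e^{t\Lambda^\top}$ is bounded, and its orbits are recurrent. Define
\[
C(\xi)=A(\xi)+\tfrac12\big(\xi\xi^\top\Lambda+\Lambda^\top\xi\xi^\top\big).
\]
By \eqref{eq:system},
\[
C\nabla w=w\,\Lambda^\top\xi,\qquad C\nabla r=\tfrac12r\,\Lambda^\top\xi-v+\tfrac12(s^\top\xi)\xi .
\]
So $C\nabla f=\beta f\Lambda^\top\xi+R$ for a constant $\beta$ and a polynomial field $R$. Substituting $f=gP^{-n}$ gives
\[
C\nabla P=PT,\qquad\text{where}\quad nT=g^{-1}C\nabla g-\beta\Lambda^\top\xi-g^{-1}P^nR .
\]
The field $T$ has no pole along $P$, so $P$ divides $C\nabla P$ and $T$ is linear. Multiply the formula for $nT$ by $\nabla P^\top$, and use $C\nabla P=PT$ and $DP=0$. This shows that $P$ divides $\nabla P^\top T$. Hence $\nabla P^\top C\nabla P=\tau P^2$ for a constant $\tau$.

Let $\theta=2/\deg P$ and $\varphi=\log w-\theta\log P$. This function is homogeneous of degree zero, so $\nabla\varphi\perp\xi$, and
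\[
\nabla\varphi^\top A\nabla\varphi=\nabla\varphi^\top C\nabla\varphi=D\varphi+\theta^2\tau,\qquad D\varphi=\frac{2\,Dk}{k}.
\]
Evaluating at a maximum of $\varphi$ gives $\tau=0$. If $D\varphi(\xi_0)=0$, then $\kappa(\nabla h(\xi_0))=0$. By \eqref{eq:Apos} and Step~2, $A(\xi)$ is then positive definite on $\xi^\perp$ for $\xi=\xi_0$, and hence for all nearby $\xi$. So $D\varphi\ge0$ near $\xi_0$. The set $\{D\varphi\ge0\}$ is therefore open, closed, and nonempty in the connected space $\R^d\setminus\{0\}$. Thus $\varphi$ is nondecreasing along every orbit, and recurrence gives $D\varphi\equiv0$. This contradicts $\kappa\not\equiv0$, and Theorem~\ref{T:smooth} is proved. \qed

\subsection{The degree of the faces}\label{S:quadric}

For the rest of the paper, $E$ is a convex body with nonsingular faces and $a$ is admissible for $E$. We choose signs so that $F_j>0$ on $\Omega$. Each $F_j$ divides one of the polynomials whose zero sets cover $\partial E$, so $\nabla F_j\ne0$ on $E\cap\{F_j=0\}$. Make $\Jcal$ into a graph by joining $i$ and $j$ when $c_{ij}>0$.

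\begin{proposition}\label{P:quadric}
Suppose $a$ has rank $d-1$ at every smooth point of $\partial E$. If $j$ is not an isolated vertex of the graph, then $F_j$ is concave and of degree at most two.
\end{proposition}

\begin{proof}
Put $J=\Jcal\setminus\{j\}$, $F=F_j$, $G=\prod_{i\in J}F_i$, and $c=\sum_{i\in J}c_{ij}>0$. Then
\[
S_JF=-cF,\qquad S_jG=-cG,\qquad a\nabla G=GS_J .
\]

\noindent{\em Step 1: $S_J$ has a single zero.}
The affine space $Z=\{S_J=0\}$ lies in $\{F=0\}$. Let $z\in Z\cap E$ with $G(z)>0$. Then $E$ coincides with $\{F\ge0\}$ near $z$, and the kernel of $a(z)$ is spanned by $\nabla F(z)$. As $a(z)\nabla G(z)=0$, the gradient $\nabla G(z)$ is a multiple of $\nabla F(z)$. In particular it is orthogonal to $Z$.

By Lemma~\ref{L:flow}\ref{L:flow:2}, this applies to all $z$ in the relatively open subset $\pi_J(\Omega)$ of $Z$. So $G$ is a positive constant on $Z$, and it applies to all $z\in Z\cap E$. Hence $Z\cap E$ is nonempty, compact, and open in $Z$. Therefore $Z$ is a point, which we take as the origin, and $\Lambda_J$ has positive eigenvalues. Since $S_jG(0)=-cG(0)\ne0$ and $\nabla G(0)$ is a multiple of $\nabla F(0)$,
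\begin{equation}\label{eq:nonzero}
S_jF(0)\ne0 .
\end{equation}

\noindent{\em Step 2: A normal form.}
Let $\delta_t$, $t\in\C$, be the group generated by the semisimple part of $\Lambda_J$. The polynomial $F$ is an eigenvector of the derivation $-S_J$, and hence of its semisimple part. So $F(\delta_tx)=e^{ct}F(x)$. Choose linear coordinates that diagonalize $\delta_t$, with $x_1$ the linear part of $F$. All weights are positive and $x_1$ has weight $c$, so no other monomial of $F$ contains $x_1$. Thus $F=x_1-p$, where $p$ is a polynomial in the remaining coordinates with no constant or linear term.

Since $E$ is convex, $p$ is convex near the origin, and by scaling it is convex everywhere. In particular $p\ge0$. The zero set of $p$ is convex and contains the line through any two of its points. It is therefore a linear subspace, invariant under $\delta_t$ for real $t$. By convexity, $p$ is unchanged by translations along it. We may thus assume that $p$ depends only on coordinates $y=(y_1,\ldots,y_n)$ of weights $\lambda_1,\ldots,\lambda_n$, and that $p(y)>0$ for $y\ne0$. On the $l$th axis, $p$ is a positive multiple of $y_l^{N_l}$, where $N_l=c/\lambda_l$ is an even integer. By scaling, $p(y)\ge\gamma\sum_ly_l^{N_l}$ for some $\gamma>0$.

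\smallskip\noindent{\em Step 3: Every $N_l$ equals two.}
Fix $l$ and $\varepsilon>0$, and let $y$ minimize $p(y)-\varepsilon y_l$. The minimum is negative, and $y\to0$ as $\varepsilon\to0$. Let $x$ be the point with these $y$-coordinates, with $x_1=p(y)$, and with all other coordinates zero. Then $F(x)=0$. The vector $\xi=\nabla F(x)$ has just two nonzero entries, $1$ in the position of $x_1$ and $-\varepsilon$ in that of $y_l$. Hence $\xi^\top x<0$.

Let $t$ be an integer multiple of $2\pi\sqrt{-1}/(c-\lambda_l)$. The derivative of $F$ with respect to a coordinate of weight $\lambda$ has weight $c-\lambda$. Therefore
\[
F(\delta_tx)=0,\qquad \nabla F(\delta_tx)=\xi,\qquad \xi^\top\delta_tx=e^{ct}\,\xi^\top x .
\]
By Lemma~\ref{L:two}\ref{L:two:1}, each $(\delta_tx,\xi)$ is a complex contact pair for $S_j$. Since $c/(c-\lambda_l)=N_l/(N_l-1)$, the factor $e^{ct}$ takes $N_l-1$ distinct values. If $N_l\ge4$, Lemma~\ref{L:two}\ref{L:two:3} gives $S_jF(x)=0$. For small $\varepsilon$ this contradicts \eqref{eq:nonzero}. So all $\lambda_l$ equal $c/2$, and $p$ is a nonnegative quadratic form.
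\end{proof}

\subsection{Connected graphs}

We next determine how quadric faces can fit together.

\begin{proposition}\label{P:connected}
Suppose $\Jcal=\{0,\ldots,m\}$ with $m\ge1$, the graph is connected, and every face is concave and of degree at most two. Then $E$ is affinely equivalent to a parabolic simplex.
\end{proposition}

\begin{proof}
The convex set where all faces are positive contains $\Omega$ and misses $\partial E$. Hence $E=\{F_j\ge0\text{ for all }j\}$. Let $H_j=-\nabla^2F_j$, and let $Y_j$ be its range. Put $Y_I=\sum_{j\in I}Y_j$ and $Y=Y_\Jcal$.

\smallskip\noindent{\em Step 1: Invariant subspaces.}
We claim that
\begin{equation}\label{eq:Yj}
\Lambda_i^\top Y_j\subseteq Y_j\ \text{ for all }i,j,\qquad \Lambda_i^\top=\tfrac12c_{ij}\ \text{ on }Y_j\ \text{ for }i\ne j .
\end{equation}
For $i\ne j$, the quadratic terms of $S_iF_j=-c_{ij}F_j$ give $\Lambda_i^\top H_j+H_j\Lambda_i=c_{ij}H_j$. So $\Lambda_i^\top-\frac12c_{ij}$ preserves $Y_j$, and is skew-symmetric there for the inner product $\langle H_jx,H_jx'\rangle=x^\top H_jx'$. Its eigenvalues are real, so it vanishes on $Y_j$.

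Now let $i=j$. Some $c_{lj}$ is positive, so $F_j$ is unbounded above along the backward flow of $S_l$. Thus $F_j=x_1-\|y\|^2$ in suitable affine coordinates $(x_1,y,z)$. Let $S^1$ and $S^y$ be the corresponding components of $S_j$. Writing $x_1=F_j+\|y\|^2$ and using \eqref{eq:bdry}, we get
\[
a_{11}=(x_1-\|y\|^2)(S^1+2y^\top S^y)+4y^\top a_{yy}\,y .
\]
The cubic terms that are linear in $y$ must vanish. Hence $S^y$ depends only on $y$, which completes the proof of \eqref{eq:Yj}.

\smallskip\noindent{\em Step 2: Relations.}
For $\mu\in\R^\Jcal$ put $\Psi_\mu=\sum_j\mu_jF_j$. Let $\Rcal$ be the space of those $\mu$ for which $\nabla\Psi_\mu$ takes values in $Y$. It suffices to check this at one point. Place the origin at a maximizer of $\prod_jF_j$ over $E$, and rescale the faces so that $F_j(0)=1/(m+1)$. Then $\sum_j\nabla F_j(0)=0$, so $(1,\ldots,1)\in\Rcal$.

Write $F_j=x_j-q_j(y)$, where $x_j$ is affine, $q_j$ is a quadratic form, and $y$ is a basis of the linear forms with gradient in $Y$. Choose the basis so that $\sum_jq_j=\|y\|^2$. Note that $\sum_jx_j=1$. If $\dim\Rcal=1$, the gradients of $x_1,\ldots,x_m,y$ are linearly independent. They span $\R^d$ because $E$ contains no line. So $E$ has the form \eqref{eq:parsimplex}. We assume from now on that $\dim\Rcal\ge2$, and derive a contradiction.

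\smallskip\noindent{\em Step 3: Circuits.}
Let $\mu$ generate an extreme ray of the cone $\Rcal\cap[0,\infty)^\Jcal$, and call its support $I$ a {\em circuit}. Every element of $\Rcal$ supported in $I$ is a multiple of $\mu$. Hence no circuit contains another, and none equals $\Jcal$. The circuits cover $\Jcal$, since $(1,\ldots,1)\in\Rcal$.

Let $l\notin I$. By \eqref{eq:Yj}, the gradient of $S_l\Psi_\mu=-\sum_jc_{lj}\mu_jF_j$ takes values in $Y$. Therefore
\begin{equation}\label{eq:module}
\text{$c_{lj}$ has the same value $c_l(I)$ for all $j\in I$,}
\end{equation}
and $S_l\Psi_\mu=-c_l(I)\Psi_\mu$. By connectedness, $c_l(I)>0$ for some $l\notin I$. So the concave function $\Psi_\mu$ is unbounded above and has no critical point. Its Hessian has range $Y_I$. The class $\omega_I$ of $\nabla\Psi_\mu(x)$ in $Y/Y_I$ is thus nonzero and independent of $x$. Differentiating $S_l\Psi_\mu=-c_l(I)\Psi_\mu$ gives
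\[
\Lambda_l^\top\omega_I=c_l(I)\,\omega_I,\qquad l\notin I .
\]
We claim that there is an index $n=n(I)\notin I$ such that
\begin{equation}\label{eq:double}
c_{ln}=2c_l(I)\qquad\text{for all }l\notin I\cup\{n\}.
\end{equation}
If not, choose for each $n\notin I$ an index $l(n)$ violating \eqref{eq:double}, and form the product of the operators $\Lambda_{l(n)}^\top-\frac12c_{l(n)n}$. By \eqref{eq:Yj} it annihilates every $Y_n$ with $n\notin I$, and hence $Y/Y_I$. But it multiplies $\omega_I$ by a nonzero number. This proves the claim.

\smallskip\noindent{\em Step 4: Two circuits.}
Let $c>0$ be the largest of the numbers $c_l(I)$ over all circuits $I$ and all $l\notin I$. Call $I$ {\em extremal} if $c_l(I)=c$ for some $l\notin I$. Fix an extremal circuit $I$ and put $n=n(I)$. Choose a circuit $I'\ni n$ and an index $j\in I\setminus I'$.

First, $c_n(I)=c$. To see this, suppose $c_l(I)=c$ with $l\ne n$. Then $c_{ln}=2c$, and maximality of $c$ forces $l\in I'$. By \eqref{eq:module} for $I'$, we get $c_n(I)=c_{jn}=c_{jl}=c$.

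Consequently $c_j(I')=c$, so $I'$ is extremal. Put $n'=n(I')$. The same argument gives $c_{nn'}=c_{n'}(I')=c$. We must have $n'\in I$. Otherwise \eqref{eq:double} for $I$ would give $c_{jn'}=c/2$, while \eqref{eq:double} for $I'$ would give $c_{jn'}=2c$.

For $l\notin I\cup I'$ we now have
\[
c_l(I')=c_{ln}=2c_l(I)=2c_{ln'}=4c_l(I').
\]
So $l$ has no neighbor in $I\cup I'$, and connectedness gives $I\cup I'=\Jcal$. If $l\notin I\cup\{n\}$, then $l\in I'$ and $c_{ln}=2c_{ln'}=2c$. In summary,
\begin{equation}\label{eq:weights}
c_{nl}=c\ \text{ for }l\in I,\qquad c_{nl}=2c\ \text{ for }l\notin I\cup\{n\}.
\end{equation}

\noindent{\em Step 5: The contradiction.}
Take a maximizer of $F_n$ over $E$, and let $z$ be its image under $\pi_{\{n\}}$. Then $z$ is again a maximizer, and $S_n(z)=0$. Differentiating $S_nF_l=-c_{nl}F_l$ at $z$ gives
\[
\Lambda_n^\top\nabla F_l(z)=c_{nl}\nabla F_l(z),\qquad l\ne n .
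\]
The faces are concave and positive on $\Omega$, and $F_n(z)>0$. By the Karush--Kuhn--Tucker theorem, $\nabla F_n(z)$ is a linear combination of the $\nabla F_l(z)$, $l\ne n$. In view of \eqref{eq:weights}, the operator $(\Lambda_n^\top-c)(\Lambda_n^\top-2c)$ annihilates the gradients of all faces at $z$. Hence it annihilates $\omega_{I'}$.

On the other hand, $Y/Y_{I'}$ is spanned by the images of the $Y_l$ with $l\in I$. By \eqref{eq:Yj} and \eqref{eq:weights}, $\Lambda_n^\top$ acts on it as $c/2$. This gives $\frac34c^2\omega_{I'}=0$, contradicting $\omega_{I'}\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:convex}}\label{S:end}

We first show that $E$ splits along the components of the graph. Suppose $\Jcal$ is the disjoint union of nonempty sets $I$ and $J$ with no edge between them. Let $N_I$ and $N_J$ be the ranges of $\Lambda_I$ and $\Lambda_J$. For $j\in J$ we have $S_IF_j=0$, so $F_j=F_j\circ\pi_I$. Thus $F_j$ is unchanged by translations along $N_I$. Likewise, the faces indexed by $I$ are unchanged by translations along $N_J$. Since $E$ contains no line, $N_I\cap N_J=\{0\}$. Since $\Lambda_I+\Lambda_J$ is invertible, $N_I+N_J=\R^d$.

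Use coordinates $(u,u')\in N_I\times N_J$ with the origin in $\Omega$. The faces indexed by $I$ depend only on $u$, and the others only on $u'$. The set $\Omega$ is a connected component of $\{\prod_jF_j\ne0\}$, so $E$ is a product $E_I\times E_J$. The block $a_{uu}(u,0)$ is admissible for $E_I$, with faces $F_i$, $i\in I$, and with the same constants $c_{il}$. The same holds for $E_J$. By induction, $E$ is a product of convex bodies, one for each component of the graph.

A factor with a single face has smooth boundary, and is an ellipsoid by Section~\ref{S:solid}. Under condition~\ref{T:convex:1}, Proposition~\ref{P:quadric}, applied to $E$, shows that the faces of every other factor are concave and of degree at most two. Such a factor is a parabolic simplex by Proposition~\ref{P:connected}. This proves~\ref{T:convex:2}.

If $E$ is defined by concave polynomials of degree at most two, then each face divides one of them, and so is itself concave and of degree at most two. Proposition~\ref{P:quadric}, the only place where full ellipticity was used, is then not needed. If $E$ is a polytope, all faces are affine, and each factor is a simplex. \qed

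\end{document}
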